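\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bs}{\backslash}
\newcommand{\R}{\mathbb R}
\newcommand{\HO}{\mathbb H^2_{\mathbb O}}

\title[A short proof of linear waist inequalities]{A short proof of linear
waist inequalities for octonionic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

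\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fr\k{a}czyk and Lowe that minimal
submanifolds of codimension one or two occupy a definite proportion of the
volume of a compact octonionic hyperbolic manifold, and hence that these
manifolds satisfy a linear waist inequality in codimension two. Convolving
the submanifold with $\cosh^{-23}$ of the distance produces a positive
function $u$ with $-\Delta u\leq 92u$. The first eigenvalue of the manifold
is at least $96$, and the Poincar\'e inequality does the rest. We need no
growth estimate for minimal submanifolds at large scales and no decay of
matrix coefficients, and we include an elementary proof of the eigenvalue
bound.

With a different kernel, the argument also applies to compact quotients of
$\SL_n(\R)/\SO(n)$, $n\geq 9$, in codimension up to $n/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

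A uniform spectral gap makes a family of closed manifolds hard to cut in two:
every real valued function has a level set whose area is comparable to the
total volume. Gromov \cite{Gr} asked for families in which the same is true
of the fibers of maps to $\R^d$, for $d\geq 2$.

\begin{defn}\label{def-waist}
Let $M$ be a closed Riemannian $N$-manifold. A continuous map
$f\colon M\to\R^d$ is \emph{piecewise linear} if $M$ has a triangulation in
which each closed simplex is $C^1$-diffeomorphic to a Euclidean simplex, with
$f$ affine in these coordinates. It is \emph{generic} if the vertices of each
$d$-simplex have affinely independent images. The \emph{$d$-waist} of $M$ is
\[
w_d(M):=\inf_f\ \sup_{y\in\R^d}\mathcal H^{N-d}(f^{-1}(y)),
\]
where $f$ runs over the generic piecewise linear maps.
\end{defn}

This is the class of maps used in \cite{FL24}, as made precise in
\cite{FL26}. A family with $w_d(M)\geq c\vol(M)$ for a fixed $c>0$ is a
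\emph{topological $d$-expander family}.

\subsection{Waist inequalities}
Our purpose is to give a simpler proof of the main result of \cite{FL24}.

\begin{thm}[Fr\k{a}czyk--Lowe]\label{mt-waist}
There is $c>0$ such that $w_2(M)\geq c\vol(M)$ for all compact octonionic
hyperbolic manifolds $M$.
\end{thm}

\begin{rem}
Simplicial answers to Gromov's question were found by Kaufman, Kazhdan and
Lubotzky \cite{KKL} for $d=2$ and by Evra and Kaufman \cite{EK} for all $d$.
Bader and Sauer \cite{BS} proved the codimension two inequality for the
finite covers of any closed manifold whose fundamental group has property
(T). Their constant depends on the base manifold, while the one in Theorem
\ref{mt-waist} is absolute.
\end{rem}

\subsection{Minimal submanifolds of locally symmetric spaces}
Min-max theory bounds the waist from below by the mass of a stationary
varifold. The substance of Theorem \ref{mt-waist} is therefore the next
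statement. We write $|S|$ for the mass of $S$, that is, its volume counted
with multiplicity.

\begin{thm}[Fr\k{a}czyk--Lowe]\label{mt-stationary}
There is $c>0$ such that $|S|\geq c\vol(M)$ for every compact octonionic
hyperbolic manifold $M$ and every non-zero stationary integral varifold $S$
of codimension $1$ or $2$ in $M$.
\end{thm}

In the recent paper \cite{FL26}, Fr\k{a}czyk and Lowe extend both theorems to
split groups of higher rank by means of a new monotonicity formula. For
$\SL_n(\R)$ they reach codimension $n/8$. Our argument gives this range too,
except for the single case $n=8$, $d=1$.

\begin{thm}\label{mt-higherrank}
For each $n\geq 9$ there is $c_n>0$ with the following property. If $M$ is a
compact manifold covered by $\SL_n(\R)/\SO(n)$ and $1\leq d\leq n/8$, then
every non-zero stationary integral varifold of codimension $d$ in $M$ has
mass at least $c_n\vol(M)$, and $w_d(M)\geq c_n\vol(M)$.
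\end{thm}

We do not treat the other split groups, nor the results of \cite{FL24} on
homotopy expansion, branched covers and fixed points.

\subsection{Ideas of the proofs}
The proof of \textbf{Theorem \ref{mt-stationary}} in \cite{FL24} compares two
growth rates. A sharpened monotonicity formula shows that the lift of $S$ to
the universal cover grows quickly. Convolution identities express this growth
through a matrix coefficient of $L^2(\Gamma\bs G)$. The matrix coefficient is
then bounded by decomposing the representation and combining Kostant's
classification with estimates for spherical functions.

We replace these steps by one pointwise inequality. Put
$u(x)=\int_S P(x,y)\,dy$, where $P$ is the periodization of a radial kernel.
The Laplacian of $P$ may be taken in $y$ instead of $x$, and there it splits
into a part tangent to $S$ and a part normal to $S$. The tangential part
integrates to zero because $S$ is stationary. In codimension two the normal
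part consists of just two second derivatives, and for our kernel each is at
least $-46P$. Hence $-\Delta u\leq 92u$. As $92<96\leq\lambda_1(M)$, a fixed
proportion of the $L^2$-norm of $u$ comes from its mean. This is possible
only if $|S|$ is comparable to $\vol(M)$.

Several ingredients are borrowed. From \cite{FL24} we keep the plan of
smoothing $S$ and testing the result against the spectral gap, the use of
$\log\cosh$ as a smooth distance function, and the passage to waists.
Bounding the Hessian of a kernel from below in the normal directions is the
device in Hamilton's extension of Huisken's monotonicity formula \cite{Ha}.
Hessian trace bounds for superpositions of kernels on symmetric spaces also
appear in the work of Connell, McReynolds and Wang \cite{CMW}.

\subsection{Outline of the paper}
Section \ref{sec-background} recalls two classical facts, the density bound
for stationary varifolds and the inequality $\lambda_1\geq96$, with short
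proofs. Section \ref{sec-stationary} proves Theorem \ref{mt-stationary}.
Section \ref{sec-higherrank} treats $\SL_n(\R)$ and is not needed for the
octonionic case. Appendix \ref{sec-sweepouts} deduces the waist inequalities
from the Almgren--Pitts theorem, as in \cite{FL24}. That theorem is the only
deep result we use without proof.

\section{Background}\label{sec-background}

Manifolds are connected, $\Delta=\tr\Hess$, and $\lambda_1(M)$ is the least
positive eigenvalue of $-\Delta$ on a closed manifold $M$.

\subsection{Varifolds and the first variation formula}
An integral $k$-varifold $S$ is a countably $k$-rectifiable set with a
positive integer multiplicity $\theta$, such that $\mu=\theta\,\mathcal H^k$
is locally finite; see \cite{Si}. It has a tangent plane $T_yS$ at
$\mu$-almost every $y$. It is \emph{stationary} if
$\int\operatorname{div}_SY\,d\mu=0$ for all compactly supported $C^1$ vector
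fields $Y$. On a closed manifold we may take $Y=\grad h$ for any $C^2$
function $h$, which gives
\begin{equation}\label{eq-FV}
\int\tr\Hess h|_{T_yS}\,d\mu(y)=0.
\end{equation}
Stationarity is a local condition, so it passes to covering spaces. Let
$\omega_k$ be the volume of the Euclidean unit $k$-ball. The following is
standard (compare \cite[\S17]{Si} and \cite{An}).

\begin{lem}\label{lem-density}
A stationary integral $k$-varifold in a complete simply connected manifold of
non-positive curvature satisfies $\mu(B(y,1))\geq\omega_k$ for $\mu$-almost
every $y$.
\end{lem}

\begin{proof}
Let $r=\dist(y,\cdot)$, so that $\Hess(r^2/2)\geq 1$ by comparison. Let
$\chi$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$, and set $m(t)=\int\chi(r/t)\,d\mu$. The field
$Y=\chi(r/t)\grad(r^2/2)$ has
$\operatorname{div}_SY\geq k\chi(r/t)+(r/t)\chi'(r/t)$. Integrating gives
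$km(t)\leq tm'(t)$, so $t^{-k}m(t)$ is non-decreasing. Letting $\chi$
increase to the indicator of $[0,1)$, we see that $t^{-k}\mu(B(y,t))$ is
non-decreasing. For almost every $y$ its limit at $t=0$ is
$\theta(y)\omega_k\geq\omega_k$.
\end{proof}

\subsection{The octonionic hyperbolic plane}
Scale the $16$-dimensional space $\HO$ to have curvature in $[-4,-1]$. We use
three facts about it; see \cite[\S19]{Mos}.
\begin{enumerate}
\item The isometry group is transitive on pairs of points at a given
distance.
\item If $r$ is the distance from a point, then $\Hess r$ has eigenvalues
$0$ in the radial direction, $\coth r$ with multiplicity $8$, and
$2\coth 2r$ with multiplicity $7$. In particular the sphere of radius $r$ has
area proportional to $\sinh^8r\,\sinh^7 2r=O(e^{22r})$.
\item There is a totally geodesic real hyperbolic $8$-space $L\subset\HO$ of
curvature $-4$, namely an octonionic line.
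\end{enumerate}

\subsection{The spectral gap}
The next bound follows from Kostant's theorem \cite{Ko}; see also Corlette
\cite{Co}. Flensted-Jensen and Koornwinder \cite{FJK} determined all positive
definite spherical functions in rank one analytically. For the bound itself,
positivity up to fourth order at the origin is enough.

\begin{lem}\label{lem-gap}
Every compact manifold $M=\Gamma\bs\HO$ has $\lambda_1(M)\geq 96$.
\end{lem}

\begin{proof}
Let $f$ be a real eigenfunction with eigenvalue $\lambda>0$, lifted to $\HO$.
Let $G=\Isom(\HO)$ and give the compact space $\Gamma\bs G$ its invariant
measure. The map
\[
F\colon\HO\to L^2(\Gamma\bs G),\qquad F(x)(\Gamma g):=f(gx),
\]
is smooth and satisfies $\Delta F=-\lambda F$. The function
$\langle F(x),F(y)\rangle$ is $G$-invariant, so by (1) it is a smooth even
function of $r=\dist(x,y)$. Thus it is a smooth function $\psi$ of
$z=\sinh^2r$. After scaling $f$ we have $\psi=1+az+bz^2+O(z^3)$.

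The radial Laplacians of $L$ and of $\HO$ are, respectively,
\begin{align*}
D&=\partial_r^2+14\coth(2r)\,\partial_r
  =4z(1+z)\partial_z^2+(16+32z)\partial_z,\\
D'&=D+8\coth(r)\,\partial_r=D+16(1+z)\partial_z.
\end{align*}
Hence
\[
D\psi=16a+(32a+40b)z+O(z^2),\qquad D'\psi=32a+(48a+72b)z+O(z^2).
\]
The equation $D'\psi=-\lambda\psi$ gives $\lambda=-32a$ and $9b=4a^2-6a$.

Now restrict $F$ to $L$ and apply the Laplacian $\Delta_L$ to
$\langle F(x),F(y)\rangle$, first in $x$ and then in $y$. At $x=y$ we get
\[
\langle\Delta_LF,F\rangle=D\psi(0)=16a,\qquad
\|\Delta_LF\|^2=D^2\psi(0)=16(32a+40b).
\]
Since $\|F\|=1$, Cauchy--Schwarz gives $16a^2\leq32a+40b$. Substituting for
$b$, this reads $a(a+3)\geq0$. As $a<0$, we obtain $a\leq-3$, that is,
$\lambda\geq96$.
\end{proof}

\section{Stationary varifolds and the Poincar\'e inequality}
\label{sec-stationary}

\subsection{Smoothing a stationary varifold}
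The argument uses only three properties of the kernel, so we give it for an
arbitrary symmetric space.

\begin{prop}\label{prop-main}
Let $X$ be a symmetric space of non-compact type and let $1\leq d<\dim X$.
Let $K=e^{-\varphi}$ be a smooth positive function on $X\times X$, invariant
under $\Isom(X)$. Suppose that, in the second variable,
\begin{itemize}
\item[(K1)] $I:=\int_XK(x,y)\,dy$ is finite;
\item[(K2)] $\grad\varphi$ and $\Hess\varphi$ are bounded;
\item[(K3)] $\tr\Hess\varphi|_W\leq\Lambda$ for every $d$-dimensional tangent
subspace $W$.
\end{itemize}
Then there is $c_0=c_0(X,K,d)>0$ such that every non-zero stationary integral
varifold $S$ of codimension $d$ in a compact manifold $M=\Gamma\bs X$
satisfies
\[
|S|\geq c_0\left(1-\frac{\Lambda}{\lambda_1(M)}\right)\vol(M).
\]
\end{prop}

\begin{proof}
Any two points of $X$ are exchanged by a geodesic symmetry, so invariant
functions on $X\times X$ are symmetric. Applied to $K$ and to $\Delta_xK$,
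this shows that $\Delta_xK=\Delta_yK$. Moreover
\[
\Hess K=K\,(d\varphi\otimes d\varphi-\Hess\varphi).
\]
So $\tr\Hess K|_W\geq-\Lambda K$ for all $d$-planes $W$, and the first two
derivatives of $K$ in either variable are $O(K)$.

Put $P(x,y):=\sum_{\gamma\in\Gamma}K(x,\gamma y)$. Its integral in either
variable over a fundamental domain is $I$. By (K2), moving $x$ and $y$ a
bounded distance changes all the terms by a uniformly bounded factor. Hence
the series converges locally uniformly, together with its first two
derivatives in either variable. It defines a function on $M\times M$ with
\begin{equation}\label{eq-P}
\int_MP(x,y)\,dx=I,\qquad \Delta_xP=\Delta_yP,\qquad
\tr\Hess_yP|_W\geq-\Lambda P.
\end{equation}
Let $\mu$ be the measure of $S$ and define
\[
u(x):=\int_MP(x,y)\,d\mu(y).
\]
This is a positive $C^2$ function with $\int_Mu=I|S|$. We bound $\int_M u^2$
from both sides.

\emph{Upper bound.} By \eqref{eq-P} and \eqref{eq-FV},
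\[
\Delta u(x)=\int\tr\Hess_yP|_{T_yS}\,d\mu(y)
+\int\tr\Hess_yP|_{(T_yS)^\perp}\,d\mu(y)\ \geq\ 0-\Lambda u(x).
\]
Multiply by $u$, integrate, and use the Poincar\'e inequality:
\[
\lambda_1(M)\left(\int_Mu^2-\frac{I^2|S|^2}{\vol(M)}\right)
\leq\int_M\|\grad u\|^2=-\int_Mu\,\Delta u\leq\Lambda\int_Mu^2.
\]
In other words,
\begin{equation}\label{eq-upper}
\left(1-\frac{\Lambda}{\lambda_1(M)}\right)\int_Mu^2
\leq\frac{I^2|S|^2}{\vol(M)}.
\end{equation}

\emph{Lower bound.} Let tildes denote lifts to $X$, so that
$\tilde u(x)=\int_XK(x,z)\,d\tilde\mu(z)$. Let $\kappa>0$ be the minimum of
$K$ over pairs at distance at most $2$, let $v$ be the volume of a unit ball
in $X$, and let $k=\dim X-d$. For $\mu$-almost every $y$, Lemma
\ref{lem-density} gives $\tilde u\geq\kappa\omega_k$ on $B(\tilde y,1)$.
Expanding one factor of $u$ and unfolding the sum over $\Gamma$, we get
\begin{equation}\label{eq-lower}
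\int_Mu^2=\int_M\left(\int_XK(x,\tilde y)\,\tilde u(x)\,dx\right)d\mu(y)
\geq\kappa^2\omega_kv\,|S|.
\end{equation}

There is nothing to prove if $\Lambda\geq\lambda_1(M)$. Otherwise, insert
\eqref{eq-lower} in \eqref{eq-upper} and divide by $|S|$. This gives the
claim with $c_0=\kappa^2\omega_kv/I^2$.
\end{proof}

\subsection{Proof of Theorem \ref{mt-stationary}}
On $X=\HO$ take
\[
K(x,y):=(\cosh r)^{-23},\qquad r=\dist(x,y),
\]
so that $\varphi=23\log\cosh r$. Spheres have area $O(e^{22r})$, which gives
(K1). We have $\|\grad\varphi\|\leq23$. The eigenvalues of
\[
\Hess\log\cosh r=(\cosh r)^{-2}\,dr\otimes dr+\tanh r\,\Hess r
\]
are $(\cosh r)^{-2}$, $1$ and $2\tanh r\coth2r=1+\tanh^2r$. They all lie in
$[0,2]$, so $0\leq\Hess\varphi\leq46$. Thus (K2) holds, and (K3) holds with
$\Lambda=92$ for $d=1,2$. By Proposition \ref{prop-main} and Lemma
\ref{lem-gap},
\[
|S|\geq c_0\left(1-\frac{92}{96}\right)\vol(M)=\frac{c_0}{24}\vol(M),
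\]
and $c_0$ depends only on $d\in\{1,2\}$. \qed

\section{Higher rank}\label{sec-higherrank}

Let $G=\SL_n(\R)$ with $n\geq3$, and let $X=G/\SO(n)$, with base point $o$.
Scale the metric so that, for $Y$ symmetric and traceless, the geodesic
$e^{tY}o$ has speed $(\tr Y^2)^{1/2}$. To apply Proposition \ref{prop-main}
we need a kernel and a spectral gap.

\subsection{The kernel}
For $x=go$ and $y=ho$, let $e^{a_1}\geq\dots\geq e^{a_n}$ be the singular
values of $g^{-1}h$, and put
\[
\varphi_1(x,y):=\sum_{i<j}\log\cosh(a_i-a_j).
\]

\begin{lem}\label{lem-SLkernel}
For $s>1$, the kernel $K=e^{-s\varphi_1}$ satisfies the hypotheses of
Proposition \ref{prop-main} with $\Lambda=s\big((2n-3)d+1\big)$.
\end{lem}

\begin{proof}
Since $\sum a_i=0$, the function $e^{\varphi_1}$ is a constant multiple of
$\prod_{i<j}(e^{2a_i}+e^{2a_j})$. This is a symmetric polynomial in the
squared singular values, so $\varphi_1$ is smooth. It is invariant under all
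isometries because, apart from zeros, the numbers $-(a_i-a_j)^2$ are the
eigenvalues of the curvature operator $R(\cdot,Y)Y$ for $Y=\exp_x^{-1}y$. The
volume density in polar coordinates is proportional to
$\prod_{i<j}\sinh(a_i-a_j)$, which gives (K1).

By invariance and continuity, it suffices to bound the derivatives for $x=o$
and $y=e^{\diag(a)}o$ with $a_1>\dots>a_n$. The gradient of $\varphi_1$ is
tangent to the diagonal flat and has bounded coordinates
$\sum_l\tanh(a_i-a_l)$. The flat is totally geodesic, so its tangent space is
invariant under $\Hess\varphi_1$, and on it
\[
0\leq\Hess\varphi_1(w,w)=\sum_{i<j}\frac{(w_i-w_j)^2}{\cosh^2(a_i-a_j)}
\leq n\|w\|^2.
\]
The normal space has an orthogonal basis given by the Killing fields $Z_{ij}$
of the rotations in the coordinate planes, and
$\|Z_{ij}\|=\sqrt2\sinh(a_i-a_j)$. These fields commute with
$\grad\varphi_1$. Therefore $2\Hess\varphi_1(Z_{ij},Z_{pq})$ is the
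derivative of $\langle Z_{ij},Z_{pq}\rangle$ along $\grad\varphi_1$. So
$Z_{ij}$ is an eigenvector, with eigenvalue
\begin{multline*}
\coth(a_i-a_j)\sum_{l=1}^n\big(\tanh(a_i-a_l)-\tanh(a_j-a_l)\big)\\
=\sum_{l=1}^n\big(1-\tanh(a_i-a_l)\tanh(a_j-a_l)\big).
\end{multline*}
Each term on the right lies in $[0,2]$, and is at most $1$ unless $i<l<j$.
The eigenvalue is thus in $[0,n+j-i-1]$. Altogether, one eigenvalue of
$\Hess\varphi_1$ lies in $[0,2n-2]$ and the others lie in $[0,2n-3]$. This
proves (K2) and (K3).
\end{proof}

\subsection{The spectral gap}
We use a version of Howe's argument with an abelian normal subgroup of a
parabolic subgroup; compare \cite[Chapter V]{HT}.

\begin{lem}\label{lem-SLgap}
Every compact manifold $M$ covered by $X$ satisfies
\[
\lambda_1(M)\geq\ell_n:=\frac{n-1}{4}\left(n-\frac{2}{n+1}\right).
\]
\end{lem}

\begin{proof}
After passing to a finite cover, $M=\Gamma\bs G/\SO(n)$ for a lattice
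$\Gamma<G$. Let $\pi$ be the representation of $G$ on the functions of mean
zero in $L^2(\Gamma\bs G)$. Let $f$ be a real unit eigenfunction with
eigenvalue $\lambda>0$. Then $\psi(go):=\langle\pi(g)f,f\rangle$ is
$\SO(n)$-invariant, $\psi(o)=1$ and $\Delta\psi=-\lambda\psi$. The isotropy
representation is irreducible, so for $g_t=e^{tY}$ with $\tr Y^2=1$,
\begin{equation}\label{eq-taylor}
1-\psi(g_to)=\frac{\lambda t^2}{2\dim X}+O(t^3).
\end{equation}

Put $m=n-1$, consider $\SL_m(\R)\ltimes\R^m<G$, and choose $Y$ in the
$m\times m$ block. By Moore's theorem \cite{Moo}, non-compact closed
subgroups of $G$ act ergodically on $\Gamma\bs G$. So $\R^m$ fixes no
non-zero vector of $\pi$, and its spectral measure has no atom at the origin.
Projecting radially gives a projection valued measure $E$ on the sphere
$S^{m-1}$. Conjugation by $\pi(g)$, $g\in\SL_m(\R)$, moves $E$ by the dual
action of $g$ on rays. Since $f$ is $\SO(m)$-invariant, $\|E(B)f\|^2$ equals
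the normalized round measure $\sigma(B)$. For any finite Borel partition
$\{B\}$ of the sphere, we get
\[
\psi(g_to)=\sum_B\langle E(B)\pi(g_t)f,E(B)f\rangle
\leq\sum_B\sqrt{\sigma(g_tB)\,\sigma(B)}.
\]
Refining the partition gives $\psi(g_to)\leq\int\sqrt{J_t}\,d\sigma$, where
$J_t(\xi)=\|g_t\xi\|^{-m}$ is the Jacobian of $g_t$ on the sphere. Now
$\int J_t\,d\sigma=1$ and $\int\langle Y\xi,\xi\rangle^2d\sigma=2/(m(m+2))$,
so
\[
1-\psi(g_to)\geq\frac12\int\big(\sqrt{J_t}-1\big)^2d\sigma
=\frac{t^2}{2}\cdot\frac{m^2}{4}\cdot\frac{2}{m(m+2)}+O(t^3).
\]
Compare with \eqref{eq-taylor} and use $\dim X=(n-1)(n+2)/2$ to obtain
$\lambda\geq\ell_n$.
\end{proof}

\subsection{Proof of Theorem \ref{mt-higherrank}}
We check that $(2n-3)d+1<\ell_n$. For $d=1$ this says $n-2/(n+1)>8$, which
holds for $n\geq9$. For $2\leq d\leq n/8$ we have $n\geq16$, and
\[
(2n-3)d+1\leq\frac{n(n-1)}4-\frac n8+1\leq\frac{n(n-1)}4-1<\ell_n.
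\]
So we can fix $s>1$ for which the constant $\Lambda$ of Lemma
\ref{lem-SLkernel} is less than $\ell_n$. Proposition \ref{prop-main} and
Lemma \ref{lem-SLgap} give the mass bound. The waist bound then follows from
Proposition \ref{prop-waist} below. \qed

\appendix
\section{Sweepouts}\label{sec-sweepouts}

Let $M$ be a closed Riemannian $N$-manifold, let $0<d<N$ and put $k=N-d$.
Write $\mathcal Z_k$ for the space of mod $2$ rectifiable $k$-cycles in $M$,
with the flat topology. Let $Q\subset\R^d$ be a cube and let
$F\colon(Q,\partial Q)\to(\mathcal Z_k,0)$ be continuous.

Almgren's isomorphism $\pi_d(\mathcal Z_k,0)\cong H_N(M;\mathbb F_2)$ is
computed as follows \cite{Al}, \cite[\S1]{Gu}. Subdivide $Q$ finely and
assign a $(k+j)$-chain $C(\alpha)$ to each $j$-cell $\alpha$. Require that
$C=F$ on vertices, that $C=0$ on the cells of $\partial Q$, that
$\partial C(\alpha)=C(\partial\alpha)$, and that $C(\alpha)$ has sufficiently
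small mass for $j\geq1$. Then $[F]$ corresponds to the class of
$\sum C(\alpha)$, summed over the $d$-cells.

We say that $F$ has \emph{no concentration of mass} if the mass of $F(y)$ in
a ball of radius $r$ tends to $0$ with $r$, uniformly in $y$ and in the ball.

\begin{thm}[Almgren--Pitts]\label{thm-AP}
If $F$ has no concentration of mass and $[F]\neq0$, then $M$ contains a
non-zero stationary integral $k$-varifold of mass at most $\sup_y|F(y)|$.
\end{thm}

See \cite[3.13, 4.6 and 4.10]{Pi}. Pitts works with discrete families. For
the passage from continuous families in arbitrary codimension, see
\cite[\S2]{LMN} and \cite[\S4]{Ai}.

\begin{prop}\label{prop-waist}
If $1\leq d\leq N-2$ and every non-zero stationary integral varifold of
codimension $d$ in $M$ has mass at least $A$, then $w_d(M)\geq A$.
\end{prop}

\begin{proof}
Let $f\colon M\to\R^d$ be generic and piecewise linear. For a convex
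$j$-dimensional polytope $\alpha\subset\R^d$, let $C(\alpha)$ be the sum of
the polytopes $\tau\cap f^{-1}(\alpha)$ over the $N$-simplices $\tau$. We
regard them as mod $2$ chains of dimension $k+j$, discarding those of lower
dimension.

By genericity, $f$ has rank $d$ on every simplex of codimension at most $2$.
So the affine constraints defining $\tau\cap f^{-1}(\alpha)$ are pairwise in
general position, and its boundary is
\[
\tau\cap f^{-1}(\partial\alpha)+\partial\tau\cap f^{-1}(\alpha).
\]
Each $(N-1)$-simplex lies in exactly two $N$-simplices, so the second terms
cancel in the sum. Thus $\partial C(\alpha)=C(\partial\alpha)$. Since $f$ is
an affine map of rank $d$ on each $\tau$, we also have
$|C(\alpha)|\leq c_f\,\mathcal H^j(\alpha)$, with $c_f$ independent of
$\alpha$.

It follows that $F(y):=C(\{y\})$ is a cycle. It depends continuously on $y$,
because $F(y)+F(y')$ bounds the chain $C([y,y'])$, whose mass is at most
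$c_f\|y-y'\|$. In each $\tau$ the cycle $F(y)$ is a convex piece of a
$k$-plane. Its mass in an $r$-ball is therefore $O(r^k)$ uniformly, and there
is no concentration of mass.

Choose $Q$ with $f(M)$ in its interior. On a fine subdivision of $Q$, the
chains $C(\alpha)$ meet the requirements above, and their sum over the
$d$-cells is $C(Q)=[M]\neq0$. Theorem \ref{thm-AP} now gives
\[
A\leq\sup_y|F(y)|\leq\sup_y\mathcal H^k(f^{-1}(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-waist}]
Apply Proposition \ref{prop-waist} with $N=16$, $d=2$ and $A=c\vol(M)$, where
$c$ is the constant of Theorem \ref{mt-stationary}.
\end{proof}

\end{document}
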